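\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\baselineskip=15.5pt

\title{Moduli of Vortices in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large-scale $L^2$ geometry of the moduli spaces of abelian
vortices, local or semilocal, on an arbitrary closed Riemann surface with a
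K\"ahler metric, as the vortex number tends to infinity at any fixed fraction of
the Bradlow bound. The rescaled moduli spaces converge in the Gromov--Hausdorff
sense to a space of densities $0\le\rho\le1$ with an optimal transport distance.
Their volume forms satisfy a large deviation principle governed by the hard rod
entropy $\int\rho\log\frac{\rho}{1-\rho}$, and have Gaussian fluctuations with an
explicit variance. Their heat flows converge to an explicit nonlinear diffusion,
and we identify an infinite family of low eigenvalues of their Laplacians. In
particular, Manton's equation of state for the vortex gas holds as a local law at
all densities.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

At critical coupling, vortices on a surface exert no static forces on one another,
and their low-energy physics is governed by the $L^2$ metric of their moduli space.
The geodesics of this metric describe slow motion, its volume form is the Gibbs
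measure of a classical gas of vortices, and its Laplacian is the quantum
Hamiltonian. The metric is defined through solutions of a nonlinear equation that
are not known explicitly, and to describe it is a central problem of the subject.

Our setting is the following. Let $\Sigma$ be a closed connected Riemann surface of
genus $g$ with any K\"ahler metric, and let $E\longrightarrow\Sigma$ be a Hermitian
line bundle of degree $d$. We consider unitary connections $A$ on $E$ and sections
$\phi$ of $E^{\oplus n}$ such that
\begin{equation}\label{vortex}
\db_A\phi=0,\qquad i*F_A=\frac{e^2}{2}\,(\tau-|\phi|^2).
\end{equation}
The case $n=1$ is the abelian Higgs model, and for $n>1$ the vortices are called
semilocal. Set
\[
q:=\frac{\tau e^2}{4\pi}\,{\rm Vol}(\Sigma).
\]
Under the Bradlow bound $d<q$, and for $d>2g-2$, the solutions modulo gauge
transformations form a compact K\"ahler manifold $M={\mathcal M}_\Sigma(n,1,d)$,
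which is ${\rm Sym}^d(\Sigma)$ if $n=1$~\cite{Br,Ga,BDW}.

Samols~\cite{Sa} expressed the $L^2$ metric through local data at the vortex
centers, but these data are not explicit. Approximate formulas are available for
widely separated vortices~\cite{MS}, and in the dissolving limit $q\to d$, where on
the sphere the metric becomes of Fubini--Study type~\cite{BM,MR,GS}. Between these
extremes, what is known on a general surface is essentially cohomological. The
K\"ahler class was computed in~\cite{MN,Pe,Ba}. Biswas and Rom\~ao~\cite{BR}
realized it, for $n=1$ and integral $q$, by an embedding in a Grassmannian, and
raised the question of whether the geometry itself has such an explicit description.

The main physical application of the K\"ahler class is due to Manton~\cite{Ma1}.
Differentiating the total volume of $M$ with respect to the area of $\Sigma$, he
found that the vortex gas has the equation of state of hard rods on a line. Eto et
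al.~\cite{Eto} gave a string-theoretic interpretation of this coincidence and
extended it to semilocal vortices. Rom\~ao~\cite{Ro} computed the partition
function on the round sphere in one special external potential, the moment map of a
rotation. However, the K\"ahler class does not determine how the volume is
distributed over $M$. For $g=0$ and $n=1$, for instance, it contains a multiple of
the standard Fubini--Study metric, for which macroscopic deviations of the zeros of
$\phi$ have probability exponentially small in $d^2$~\cite{ZZ}. We shall see that
the $L^2$ metric behaves quite differently.

In this paper we describe the distance, the volume form and the Laplacian of $M$ in
the thermodynamic limit
\begin{equation}\label{limit}
q\longrightarrow\infty,\qquad d/q\longrightarrow\nu\in(0,1),
\end{equation}
with no restriction on $\nu$, $n$ or $\Sigma$. The natural variable is the magnetic
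field in units of its largest possible value, $\rho=1-|\phi|^2/\tau$. All the
answers are expressed through the functions
\begin{equation}\label{sp}
s(\rho):=n\rho\log\frac{\rho}{1-\rho},\qquad \wp(\rho):=\frac{n\rho}{1-\rho}.
\end{equation}
We prove that the fraction of the volume of $M$ lying near a given profile $\rho$ is
$\exp\bigl(-q\int(s(\rho)-s(\nu))+o(q)\bigr)$, and we find the equilibrium of the gas
in an arbitrary external potential (Theorem~\ref{volume}). The geodesic distance
converges to the cost of optimal transport under the constraint $\rho\le1$
(Theorem~\ref{distance}). The heat flow of $M$ converges to the equation
$\partial_t\rho=\Delta\wp(\rho)$ (Theorem~\ref{heat}). Finally, the fluctuations of
$\rho$ form a white noise of variance $\nu(1-\nu)^2/n$, and they give rise to low
eigenvalues of the Laplacian of $M$ with the pattern of a free Bose field on
$\Sigma$ (Theorem~\ref{fluct}). The need for information on this spectrum is pointed
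out in~\cite{Ma2}; for the dissolving limit, see~\cite{GS,MW}.

The key step is an approximate Ward identity on $M$ (Proposition~\ref{ward}), in
which all microscopic quantities cancel. It rests on a local form of the index
computation of Weinberg~\cite{We}, with a logarithmic error that is uniform over the
moduli space (Proposition~\ref{index}). No information on microscopic correlations
is needed, and this is why all densities can be treated. Integration by parts
against a well-chosen vector field is a familiar tool for Coulomb
gases~\cite{Jo,AHM}, and our use of entropy production follows~\cite{GPV}.

\section{The $L^2$ metric and the linearized equations}\label{linear}

Constant rescalings, which change the $L^2$ metric only by a constant factor, allow
us to assume that ${\rm Vol}(\Sigma)=4\pi$, $\tau=1$ and $e^2=q$. The surface and
the integer $n$ are fixed, and $(q,d)$ runs through a sequence
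satisfying~\eqref{limit}, with $q$ large. We put $\nu_q=d/q$. Constants $C$ and the
symbols $O$, $o$ are \emph{uniform over $M$}. They may depend on $\Sigma$, $n$,
$\nu$, and on bounds for finitely many derivatives of the test functions involved.

The symbol $\int$ without a measure denotes the mean value over $\Sigma$, and
$\|\cdot\|$ is the corresponding $L^2$ norm. We write $\kappa$ for the Gauss
curvature and $\Delta=-\nabla^*\nabla$ for the connection Laplacian of any bundle
over $\Sigma$. On functions, $\Delta^{-1}$ annihilates constants and has values of
mean zero. The space $H^{-1}$ consists of distributions modulo constants with
$\|w\|_{-1}:=\|\nabla\Delta^{-1}w\|<\infty$. Its dual is the space of functions in
$H^1$ of mean zero.

In an oriented orthonormal frame we set $\db=\nabla_1+i\nabla_2$ and
$\partial=\nabla_1-i\nabla_2$, and we identify a $(0,1)$-form with component
$j_1+ij_2$ with the vector field $(j_1,j_2)$. Thus $\db f=\nabla f$ for real $f$,
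$\re\partial j=\dv j$ and $\db^*=-\partial$. On a line bundle with $i*F=B$ we have
\[
\partial\db=\Delta+B,\qquad \db\partial=\Delta-B .
\]
Here $B=\kappa$ for $(0,1)$-forms, and $B=q\rho/2$ for $E$, where
$\rho=1-|\phi|^2$ will be called the \emph{density} of the vortex. Hence
\begin{equation}\label{bochner}
\db\partial\phi=-q\rho\phi,\qquad \Delta|\phi|^2=|\partial\phi|^2-q\rho|\phi|^2 .
\end{equation}
The maximum principle gives $0\le\rho\le1$, and $\int\rho=\nu_q$. We put
$u:=\Delta^{-1}\rho$; this function is uniformly bounded in $C^1$.

Let $\cK$ be the set of measurable $\rho:\Sigma\to[0,1]$ with
$\int\rho\le(1+\nu)/2$. In the weak topology of $L^2$ it is compact and metrizable,
and convergence in $\cK$ implies convergence in $H^{-1}$ and uniform convergence of
$\Delta^{-1}\rho$. Let $\cK_\nu$ be the subset where $\int\rho=\nu$. We call
$\rho\in\cK$ \emph{unsaturated} if $\rho<1$ almost everywhere.

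We now recall the standard facts about $M$ that will be used~\cite{Br,Ga,BDW,Ba}. As
a complex manifold, $M$ is the moduli space of holomorphic line bundles of degree
$d$ with a nonzero $n$-tuple of sections. Each such object carries a unique
Hermitian metric solving~\eqref{vortex}, which depends smoothly on parameters. Thus
$M$ is a projective bundle over ${\rm Pic}^d(\Sigma)$, of dimension
$N=nd-(n-1)(g-1)$. We record a variation $(\dot A,\dot\phi)$ through
\[
j=-\frac2q(\dot A_1+i\dot A_2),\qquad \xi=\frac{2}{\sqrt q}\,\dot\phi .
\]
The tangent space of $M$ is then the kernel of the complex linear operator
\begin{equation}\label{D}
\cD(j,\xi)=\bigl(-\partial j+\sqrt q\,\phi^*\xi,\ \ \db\xi-\sqrt q\,j\phi\bigr).
\end{equation}
The second component linearizes the first vortex equation. The first component
combines the linearization of the second equation with the gauge condition. We
normalize the $L^2$ metric, which is K\"ahler, by
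\begin{equation}\label{metric}
|(j,\xi)|^2=\int|j|^2+|\xi|^2 .
\end{equation}
In this normalization, the formula for the K\"ahler class~\cite{MN,Ba} says that a
projective line in a fiber of $M\to{\rm Pic}^d(\Sigma)$ has area
$4\pi(1-\nu_q)/q$. We write $\grad$, $\Delta_M$ and $\langle\cdot,\cdot\rangle$ for
the gradient, the (nonpositive) Laplacian and the Riemannian inner product of $M$.
The normalized volume of $M$ is denoted by $\PP$, and $\EE$ is the corresponding
expectation.

The adjoint of $\cD$ is
$\cD^*(\chi,\zeta)=(\db\chi-\sqrt q\,\phi^*\zeta,\ \sqrt q\,\chi\phi-\partial\zeta)$.
Since $\db\phi=0$, the operator $H:=\cD\cD^*$ is block diagonal, with blocks
\begin{equation}\label{H}
H_1=-\Delta+q|\phi|^2,\qquad
H_2=\db\db^*+q\phi\phi^*=-\Delta+\tfrac q2\rho+\kappa+q\phi\phi^* .
\end{equation}

\begin{lemma}\label{gap}
There is $\ve_0>0$, independent of $q$ and of the vortex, such that $H\ge\ve_0$, and
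$\db\db^*\ge\ve_0$ on $(0,1)$-forms with values in $E$. Moreover
$-\Delta\le CH$, and $\Tr e^{-tH}\le Ct^{-1}e^{-\ve_0t/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
For $H_1$ the lower bound follows from the Poincar\'e inequality, since
$|\phi|\le1$ and $\int|\phi|^2=1-\nu_q$. Next, multiply the metric of $E$ by
$e^{Ku}$, with $K$ a constant. Its curvature becomes
$\frac q2\rho-\frac K2(\rho-\nu_q)\ge\frac K2\nu_q$ when $q\ge K$. For large fixed
$K$ we get $\db\db^*\ge1$ in the new metric, so $\db$ has a right inverse of norm at
most $1$. The two metrics are uniformly equivalent, so $\db$ has a uniformly bounded
right inverse in the original one. This bounds $\db\db^*$ and $H_2$ from below.

The potentials in~\eqref{H} are bounded below, which gives $-\Delta\le CH$. By the
diamagnetic inequality~\cite{HSU}, the pointwise norm of the heat kernel of $H$ is at
most $e^{Ct}$ times the scalar heat kernel of $\Sigma$. This proves the trace bound
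for $t\le1$, and $H\ge\ve_0$ extends it to $t\ge1$.
\end{proof}

The orthogonal projection onto $\ker\cD$ is $\Pi=1-\cD^*H^{-1}\cD$. If $(j,\xi)$
annihilates just the second component of~\eqref{D}, then $\Pi$ changes it by a
complex gauge transformation $\cD^*(\chi,0)$. Such a pair therefore represents a
tangent vector whose length is at most its norm.

Along a path in $M$ with velocity $(j,\xi)\in\ker\cD$ we have
$\dot\rho=-\sqrt q\re\phi^*\xi$, that is,
\begin{equation}\label{cont}
\dot\rho+\dv j=0 .
\end{equation}
A vector field $V$ on $\Sigma$ defines a vector field $\widehat V:=\Pi(V,0)$ on $M$,
whose first component we denote by $j_V$. For a smooth real function $f$ on
$\Sigma$, and for $w\in H^{-1}$, put
\[
F_f:=\int f\rho,\qquad G(w):=\grad\int wu .
\]
By~\eqref{cont},
\begin{equation}\label{grad}
\grad F_f=\widehat{\nabla f},\qquad
\langle\grad F_f,\grad F_c\rangle=\int j_{\nabla f}\cdot\nabla c,\qquad
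|G(w)|\le\|w\|_{-1}.
\end{equation}
The next lemma says that $\widehat V$ transports the density along $V$, as long as
there is no saturation.

\begin{lemma}\label{transport}
Let $V$ be a smooth vector field on $\Sigma$.
\begin{itemize}
\item[(i)] $|\widehat V|^2\le\int\rho|V|^2+o(1)$.
\item[(ii)] $\|j_V-\rho V\|\to0$ along every sequence of vortices whose densities
converge to an unsaturated limit.
\item[(iii)] For fixed $\ve>0$, uniformly in $\rho_*\in\cK_\nu$ with
$\rho_*\le1-\ve$, we have
$\|j_V-\rho V\|\le C\ve^{-1}\|\rho-\rho_*\|_{-1}+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v=(\rho V,-q^{-1/2}V\partial\phi)$. Direct calculation with~\eqref{bochner}
gives
\begin{gather*}
(V,0)-v=-\cD^*(0,q^{-1/2}V\phi)-(0,q^{-1/2}\phi\,\partial V),\\
\cD v=-(\rho\,\partial V,\ q^{-1/2}\,\db V\,\partial\phi),\qquad
\|v\|^2=\int|V|^2\bigl(\rho+q^{-1}\Delta|\phi|^2\bigr).
\end{gather*}
Thus $\widehat V=\Pi v+O(q^{-1/2})$, and (i) follows on integrating by parts. Moving
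$\partial$ off $\phi$, we see that the inner product of $\db V\,\partial\phi$ with any
$\zeta$ is at most $C(\|\zeta\|+\|\nabla\zeta\|)\le C\|H_2^{1/2}\zeta\|$. So the second
component of $\cD v$ contributes $O(q^{-1/2})$ to $\cD^*H^{-1}\cD v$, and
\[
j_V=\rho V+\db\chi+O(q^{-1/2})\ \text{ in }L^2,\qquad\text{where}\quad
H_1\chi=\rho\,\partial V .
\]
We have $\|\nabla\chi\|^2+q\int(1-\rho)|\chi|^2\le C\int|\chi|$. By Lemma~\ref{gap},
$\chi$ is bounded in $H^1$, and so $\int(1-\rho)|\chi|=o(1)$.

If $\rho\to\rho_\infty$, every $L^2$ limit of the precompact sequence $|\chi|$
vanishes where $\rho_\infty<1$. In the situation of (ii) this gives $\int|\chi|\to0$,
and hence $\|\nabla\chi\|\to0$. For (iii), we combine
$\|\nabla\chi\|^2\le C\int|\chi|$ with
\[
\ve\int|\chi|\le\int(1-\rho)|\chi|+\int(\rho-\rho_*)|\chi|
\le\|\rho-\rho_*\|_{-1}\|\nabla\chi\|+o(1).\qedhere
\]
\end{proof}

Let $v_\alpha=(j_\alpha,\xi_\alpha)$, $1\le\alpha\le N$, be a unitary basis of
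$\ker\cD$. We define a function $P$ on $M\times\Sigma$, which will play the role of a
microscopic pressure, by
\begin{equation}\label{P}
H_1P=\sum_\alpha|\xi_\alpha|^2,\qquad\text{and we put}\quad p:=\int P .
\end{equation}
By the maximum principle, $P\ge0$. The following lemma is a form of the known
expression for the curvature of the universal bundle~\cite{Pe,Ba}.

\begin{lemma}\label{laplace}
We have $\Delta_M\rho=q\Delta P$, and hence $\Delta_Mu=q(P-p)$.
\end{lemma}

\begin{proof}
Take a holomorphic disc in $M$, with parameter $t$, tangent to $v_\alpha$ at $t=0$. In
a local holomorphic frame of the corresponding family, $\phi$ is holomorphic in all
variables and the Hermitian metric is $e^{-\varphi}$, with $\Delta\varphi=q\rho$. The
Chern connection of the family represents the variation of $(\db_A,\phi)$ by
$(\db\varphi_t,\psi)$, where $\psi=\phi_t-\varphi_t\phi$. Since
$\Delta\varphi_t=-q\phi^*\psi$, this is the representative in $\ker\cD$, so
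$\psi=\frac12\sqrt q\,\xi_\alpha$. The function $\varphi_{t\bar t}$ is independent of
the frame, and
\[
q^{-1}\Delta\varphi_{t\bar t}=\rho_{t\bar t}=|\phi|^2\varphi_{t\bar t}-|\psi|^2 .
\]
Therefore $4\varphi_{t\bar t}=q^2H_1^{-1}|\xi_\alpha|^2$. As $M$ is K\"ahler,
$\Delta_M\rho$ is the sum of $4\rho_{t\bar t}$ over the $N$ discs.
\end{proof}

\section{A local index theorem}\label{localindex}

The index theorem counts the zero modes $v_\alpha$. We need to know how they are
distributed over $\Sigma$.

\begin{proposition}\label{index}
For every smooth real function $c$ on $\Sigma$,
\[
\sum_\alpha\int c\,\bigl(|j_\alpha|^2+|\xi_\alpha|^2\bigr)=nq\int c\rho+O(\log q).
\]
\end{proposition}

\begin{proof}
The left-hand side is the limit as $t\to\infty$ of
\[
\Phi(t):=\Tr\bigl(c\,e^{-t\cD^*\cD}\bigr)-\Tr\bigl(c\,e^{-tH}\bigr).
\]
We first evaluate $\Phi(q^{-2})$ and then bound $\Phi'$.

Write $\cD^*\cD=-\Delta+{\mathcal V}_+$ and $H=-\Delta+{\mathcal V}_-$. Both operators
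act on bundles of rank $n+1$. The diagonal blocks of ${\mathcal V}_+$ are
$\kappa+q|\phi|^2$ and $q\phi\phi^*-\frac q2\rho$, and its other blocks are
$\sqrt q\,\partial\phi$ and its adjoint. So
$\tr{\mathcal V}_--\tr{\mathcal V}_+=nq\rho+(n-1)\kappa$.

When the metric of $\Sigma$ is multiplied by $q$, the parameter $q$ disappears
from~\eqref{vortex} and from $q^{-1/2}\cD$. Since $|\phi|\le1$, elliptic regularity
in Coulomb gauge on unit discs bounds all covariant derivatives of $\phi$ and of the
curvature, uniformly. The short-time expansion of the heat kernel
\cite[Chapter~2]{BGV} therefore holds with a uniform remainder in the rescaled metric.
In the original metric it reads
\[
\Tr\bigl(c\,e^{-t(-\Delta+{\mathcal V}_\pm)}\bigr)
=\int c\,\tr\Bigl(\frac1t+\frac\kappa3-{\mathcal V}_\pm\Bigr)+O(q^2t),
\qquad 0<t\le q^{-1}.
\]
Hence $\Phi(q^{-2})=nq\int c\rho+O(1)$.

By cyclicity of the trace, and because $H$ is block diagonal,
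\[
\Phi'(t)=-\Tr\bigl([\cD,c]\,\cD^*e^{-tH}\bigr)
=\Tr\bigl(\partial c\,\db\,e^{-tH_1}\bigr)+\Tr\bigl(\db c\,\partial\,e^{-tH_2}\bigr).
\]
The operators $\partial c\,\db$ and $\db c\,\partial$ are complex combinations of
covariant derivatives along fixed vector fields. Every vector field on $\Sigma$ is a
finite sum of fields $a\nabla b$, with $a,b$ smooth real functions, and
$[H_i,b]=-2\nabla_{\nabla b}-\Delta b$. We claim that, for $i=1,2$,
\begin{equation}\label{claim}
\bigl|\Tr\bigl(a[H_i,b]e^{-tH_i}\bigr)\bigr|\le C\Tr e^{-tH_i/2}.
\end{equation}
Given this, Lemma~\ref{gap} yields $|\Phi'(t)|\le Ct^{-1}e^{-\ve_0t/4}$, and
integration from $q^{-2}$ to $\infty$ finishes the proof.

Let $e_m$ be an orthonormal eigenbasis of $H_i$, with eigenvalues $\mu_m$, and let
$a_{ml}$, $b_{ml}$ be the Hermitian matrices of multiplication by $a$ and $b$. The
trace in~\eqref{claim} is $\sum a_{ml}b_{lm}(\mu_l-\mu_m)e^{-t\mu_m}$. Since $a$ and
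$b$ commute,
\[
\sum_{l,m}a_{ml}b_{lm}\bigl(e^{-t\mu_l}-e^{-t\mu_m}\bigr)=0 .
\]
We add $t^{-1}$ times this identity to the trace and use Taylor's formula:
\[
\bigl|e^{-t\mu_l}-e^{-t\mu_m}+t(\mu_l-\mu_m)e^{-t\mu_m}\bigr|
\le\tfrac12t^2(\mu_l-\mu_m)^2\bigl(e^{-t\mu_l}+e^{-t\mu_m}\bigr).
\]
By symmetry in $l,m$ and the Cauchy--Schwarz inequality, the left-hand side
of~\eqref{claim} is at most
\[
t\sum_me^{-t\mu_m}\,\|[H_i,a]e_m\|\,\|[H_i,b]e_m\|
\le C\sum_mt\mu_me^{-t\mu_m}\le C\Tr e^{-tH_i/2}.
\]
Here we used $1+\|\nabla e_m\|^2\le C\mu_m$, from Lemma~\ref{gap}.
\end{proof}

\section{The equation of state}\label{state}

Fix a smooth real function $c$ on $\Sigma$, and write
$\{c,f\}=\nabla c\cdot(i\nabla f)$. Define a continuous function on $\cK$ by
\[
k=k(\rho):=\frac{\int c\,(1-\rho)}{\int(1-\rho)},
\]
and two vector fields on $M$ by
\[
Z_c:=G\bigl((c-k)(1-\rho)\bigr)-q^{-1}\grad F_c,\qquad Z'_c:=i\,G(\{c,u\}).
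\]
When $w$ depends on the point of $M$, as it does here, $G(w)$ stands for
$\int w(x)\grad u(x)$. Both fields are uniformly bounded, by~\eqref{grad}.

\begin{proposition}\label{ward}
We have $\dv Z'_c=O(\sqrt{q\log q})$ and
\begin{equation}\label{wardeq}
\dv(Z_c+Z'_c)=nq\int(c-k)\rho+O(\log q).
\end{equation}
Moreover, $\EE p=O(1)$.
\end{proposition}

\begin{proof}
Consider the Hodge decompositions $j_\alpha=\db\chi_\alpha+\gamma_\alpha$, where
$\chi_\alpha=\Delta^{-1}\partial j_\alpha$. We may choose the basis so that
$\gamma_\alpha=0$ for all but $g$ indices. If $\lambda_1\le\lambda_2\le\cdots$ are the
positive eigenvalues of $-\Delta$ on functions, the nonzero singular values of
$\Delta^{-1}\partial$ are $\lambda_l^{-1/2}$. The min-max principle and Weyl's law give
\begin{equation}\label{fan}
\sum_\alpha\|\chi_\alpha\|^2\le\sum_{l\le N}\lambda_l^{-1}=O(\log q).
\end{equation}
By~\eqref{cont}, $\grad u(x)=-\sum\overline{\chi_\alpha(x)}\,v_\alpha$ and
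$\grad\rho(x)=-\sum\overline{\partial j_\alpha(x)}\,v_\alpha$. Integrating by parts on
$\Sigma$, we obtain
\begin{align*}
-\int c\,\langle\grad\rho,\grad u\rangle
&=\sum_\alpha\re\int j_\alpha\,\overline{\db(c\chi_\alpha)}\\
&=\sum_\alpha\int c|j_\alpha|^2
+\sum_\alpha\int\nabla c\cdot(\bar\chi_\alpha\db\chi_\alpha)+O(1),
\end{align*}
where the error comes from the $g$ exceptional indices. Split
$\chi_\alpha=\chi'_\alpha+i\chi''_\alpha$ into real and imaginary parts. The last sum
equals $S-\frac12\sum\int|\chi_\alpha|^2\Delta c=S+O(\log q)$, where
\[
S:=\sum_\alpha\int\chi'_\alpha\{c,\chi''_\alpha\}-\chi''_\alpha\{c,\chi'_\alpha\}.
\]
Since $\|\nabla\chi_\alpha\|\le1$, estimate~\eqref{fan} gives $S=O(\sqrt{q\log q})$.
The fields $i\grad u(x)$ are Hamiltonian, hence divergence free, so
\[
\dv Z'_c=\int\langle\grad\{c,u\},\,i\grad u\rangle=-S .
\]

Now let $Y_c=G(c|\phi|^2)-q^{-1}\grad F_c$. By Lemma~\ref{laplace},
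equation~\eqref{P} and Proposition~\ref{index},
\begin{align}
\dv Y_c&=q\int c|\phi|^2(P-p)-\int c\,\Delta P
-\int c\,\langle\grad\rho,\grad u\rangle\notag\\
&=\sum_\alpha\int c\bigl(|\xi_\alpha|^2+|j_\alpha|^2\bigr)-qp\int c|\phi|^2+S+O(\log q)
\notag\\
&=nq\int c\rho-qp\int c(1-\rho)+S+O(\log q).\label{divY}
\end{align}
For $c=1$ we have $S=0$, and integration over $M$ gives $\EE p=\wp(\nu)+o(1)$. In
general $Z_c=Y_c-kY_1$, and $\langle\grad k,Y_1\rangle=O(1)$ by~\eqref{grad}. When we
apply~\eqref{divY} to $Y_c$ and $Y_1$, the terms containing $p$ cancel by the
definition of $k$. This gives~\eqref{wardeq}.
\end{proof}

We can now show that the pressure is $\wp(\rho)$ in every state that varies slowly
enough over $M$.

\begin{proposition}\label{eos}
Let $e^{qL_t}\PP$, $0\le t\le T$, be probability measures on $M$, with $L$ smooth, and
put $\QQ_q=dt\otimes e^{qL_t}\PP$. Assume that $\int|\grad L_t|^2d\QQ_q\le C$, and that
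the laws of $(t,\rho)$ under $\QQ_q$ converge to a measure $\QQ$ on $[0,T]\times\cK$.
Then $\QQ$-almost every $\rho$ is unsaturated and satisfies $\wp(\rho)\in H^1$. For
every continuous $w:[0,T]\times\cK\to H^{-1}$,
\begin{equation}\label{eoseq}
-\lim\int\langle\grad L_t,G(w)\rangle\,d\QQ_q
=\int\Bigl(w,\ \wp(\rho)-{\textstyle\int}\wp(\rho)\Bigr)\,d\QQ,
\end{equation}
where $(\cdot,\cdot)$ is the duality pairing.
\end{proposition}

\begin{proof}
Put $\ell_q(w)=-\int\langle\grad L_t,G(w)\rangle\,d\QQ_q$. By~\eqref{grad},
$|\ell_q(w)|^2\le C\int\|w\|_{-1}^2d\QQ_q$. The space of continuous $w$ is separable,
so along a subsequence $\ell_q$ converges to a functional that is bounded on
$L^2(\QQ;H^{-1})$. It has the form $\int(w,\varpi)\,d\QQ$, where
$\varpi\in L^2(\QQ;H^1)$ takes values of mean zero. It remains to identify $\varpi$.

Let $\Theta$ be a polynomial in $t$ and finitely many $F_f$. Such functions are dense
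in $C([0,T]\times\cK)$, and each has bounded gradient on $M$. The divergence of
$q^{-1}\Theta e^{qL_t}Z_c$ integrates to zero over $M$. By Proposition~\ref{ward}, this
gives in the limit
\[
\int\Theta\Bigl(n\int(c-k)\rho\Bigr)d\QQ
=\int\Theta\Bigl(\int(c-k)(1-\rho)\varpi\Bigr)d\QQ .
\]
Put $R=n\rho-(1-\rho)\varpi$. Almost surely, $\int(c-k)R=0$ for all $c$ in a countable
dense set, and hence for all $c$. By the definition of $k$, this means that
$R=a(1-\rho)$ for a number $a=a(t,\rho)$. Thus
\[
n\rho=(1-\rho)(\varpi+a)\qquad\text{almost everywhere on }\Sigma .
\]
It follows that $\rho$ is unsaturated and $\varpi+a=\wp(\rho)$. In particular the
limit does not depend on the subsequence.
\end{proof}

\section{The distribution of volume}\label{vol}

The function $s$ in~\eqref{sp}, with $s(0)=0$ and $s(1)=\infty$, is strictly convex.
Its derivative is a diffeomorphism from $(0,1)$ to ${\mathbb R}$, and
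$\rho s''(\rho)=\wp'(\rho)$. Define
\[
I(\rho):=\int s(\rho)-s(\nu)\quad\text{for }\rho\in\cK_\nu,
\]
and $I=\infty$ elsewhere. This functional is convex and lower semicontinuous. For a
smooth function $f$ on $\Sigma$, put
\[
\Lambda_q(f):=q^{-1}\log\EE\,e^{qF_f},\qquad \PP_f:=e^{q(F_f-\Lambda_q(f))}\,\PP .
\]
The measure $\PP_f$ describes the vortex gas in the external potential $-f$.

\begin{theorem}\label{volume}
In the limit~\eqref{limit}, the following hold.
\begin{itemize}
\item[(i)] Under $\PP_f$, the density converges in probability to the unique
$\rho_f\in\cK_\nu$ for which $s'(\rho_f)-f$ is constant.
\item[(ii)] For every Borel set ${\mathcal B}\subset\cK$,
\[
-\inf_{{\mathcal B}^\circ}I\le\liminf\frac{\log\PP(\rho\in{\mathcal B})}q
\le\limsup\frac{\log\PP(\rho\in{\mathcal B})}q\le-\inf_{\overline{\mathcal B}}I .
\]
\item[(iii)] If $n=1$ and $z_1,\dots,z_d$ are the zeros of $\phi$, then
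$q^{-1}\sum\delta_{z_i}$ satisfies the same large deviation principle, in the space of
positive measures of mass at most $1$ with the weak topology.
\end{itemize}
\end{theorem}

In (iii), densities are regarded as measures by means of the normalized area. The
condition in (i) is the hydrostatic equation $\nabla\wp(\rho)=\rho\nabla f$. For $n=1$
the function $\wp$ is Manton's pressure~\cite{Ma1} in our units, so his equation of
state holds point by point in an inhomogeneous gas.

The following observation will be used twice.

\begin{lemma}\label{soft}
Let $r_q\ge0$ be functions on $M$ that tend to zero along every subsequence of vortices
whose densities have an unsaturated limit. For each $\ve>0$ there is a compact set
${\mathcal C}\subset\cK$ without unsaturated elements, each neighborhood of which
contains the densities of all points of $\{r_q\ge\ve\}$ for large $q$.
\end{lemma}

\begin{proof}
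Take for ${\mathcal C}$ the set of all subsequential limits of such densities, and use
the compactness of $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
(i) Let $\QQ$ be a subsequential limit of the laws of $\rho$ under $\PP_f$.
Proposition~\ref{eos} applies with $T=1$ and $L_t=F_f-\Lambda_q(f)$, so $\QQ$ is
carried by unsaturated densities. By Lemmas~\ref{transport}(ii) and~\ref{soft}, the
bounded quantity $\|j_{\nabla f}-\rho\nabla f\|$ tends to zero in $\PP_f$-probability.
Take $w=\Theta(\rho)\Delta c$ in~\eqref{eoseq}, with $\Theta$ continuous and $c$ smooth.
Since $G(\Delta c)=\grad F_c$, formula~\eqref{grad} shows that $\QQ$-almost every $\rho$
is a weak solution of
\[
\Delta\wp(\rho)=\dv(\rho\nabla f),\qquad \rho=\frac{\wp(\rho)}{n+\wp(\rho)} .
\]
As $\rho$ is bounded, $\wp(\rho)$ lies in $W^{1,r}$ for all finite $r$, and it is then
smooth by Schauder theory. It is a nonnegative and nonzero solution of the linear
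equation $\Delta y=\dv\bigl(y\nabla f/(n+\wp(\rho))\bigr)$, so it is positive by the
strong maximum principle. The equation can now be written
$\dv\bigl(\rho\nabla(s'(\rho)-f)\bigr)=0$, and hence $s'(\rho)-f$ is constant. The
condition $\int\rho=\nu$ determines the constant.

(ii) By convexity, $\rho_f$ maximizes $\int f\rho-I(\rho)$. Call the maximum
$\Lambda(f)$. Then $\frac{d}{dt}\Lambda(tf)=\int f\rho_{tf}$, whereas
$\frac{d}{dt}\Lambda_q(tf)$ is the $\PP_{tf}$-expectation of $F_f$. Part (i) and
dominated convergence give $\Lambda_q(f)\to\Lambda(f)$. The exponential Chebyshev
inequality and compactness of $\cK$ yield the upper bound with rate
$\sup_f(\int f\rho-\Lambda(f))$, see~\cite[Theorem~4.5.3]{DZ}. This rate equals
$I(\rho)$ by convex duality.

For the lower bound, first let $\rho_*\in\cK_\nu$ be smooth with values in $(0,1)$.
Then $\rho_*=\rho_f$ for $f=s'(\rho_*)$. If ${\mathcal O}$ is a neighborhood of $\rho_*$
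on which $F_f<\int f\rho_*+\ve$, then
\[
\PP(\rho\in{\mathcal O})\ge e^{-q(\int f\rho_*+\ve-\Lambda_q(f))}\,
\PP_f(\rho\in{\mathcal O})=e^{-q(I(\rho_*)+\ve+o(1))}.
\]
A general $\rho_*\in\cK_\nu$ is the limit as $t\to0$ of $e^{t\Delta}\rho_*$. These
densities are smooth with values in $(0,1)$, and $I(e^{t\Delta}\rho_*)\le I(\rho_*)$ by
Jensen's inequality.

(iii) Put $h=\log|\phi|^2\le0$. By the Poincar\'e--Lelong formula,
\begin{equation}\label{lelong}
\sum_if(z_i)-qF_f=\int h\,\Delta f .
\end{equation}
The functions $h/q$ have Laplacians of bounded total mass, which are bounded below by
$-1$, and their maxima tend to zero. So they are precompact in $L^1$. Suppose that
$h/q\to y$ almost everywhere and $\rho\to\rho_\infty$. On $\{y<0\}$ we have
$1-\rho=e^h\to0$, so $\rho_\infty=1$ there. Thus $r_q=q^{-1}\int|h|$ satisfies the
hypothesis of Lemma~\ref{soft}. Since $I=\infty$ on ${\mathcal C}$, part (ii) and lower
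semicontinuity give $q^{-1}\log\PP(r_q\ge\ve)\to-\infty$. By~\eqref{lelong}, the two
random measures are exponentially equivalent, so they satisfy the same large deviation
principle~\cite[Theorem~4.2.13]{DZ}.
\end{proof}

The proof of the lower bound also shows that every element of $\cK_\nu$ is a limit of
densities of vortices.

\section{Geodesic distance}\label{dist}

For $\rho_0,\rho_1\in\cK_\nu$, set
\begin{equation}\label{W}
{\mathsf W}(\rho_0,\rho_1)^2:=\inf\int_0^1\!\!\int\frac{|j_t|^2}{\rho_t}\,dt ,
\end{equation}
where the infimum is over continuous paths $\rho_t$ \emph{in $\cK_\nu$} and square
integrable $j$ with $\partial_t\rho_t+\dv j_t=0$. This is the Benamou--Brenier
formula~\cite{BB} with a congestion constraint, as in~\cite{BJO}. If $\kappa\ge0$,
displacement interpolation preserves the bound $\rho\le1$~\cite{CMS}, and ${\mathsf W}$
is the usual quadratic Wasserstein distance between measures of mass $\nu$.

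\begin{theorem}\label{distance}
If the densities of $m,m'\in M$ converge to $\rho_0,\rho_1$ in the
limit~\eqref{limit}, then $\dist(m,m')\to{\mathsf W}(\rho_0,\rho_1)$. The moduli spaces
with the metric~\eqref{metric} converge in the Gromov--Hausdorff sense to the compact
metric space $(\cK_\nu,{\mathsf W})$.
\end{theorem}

We first show that rearranging vortices on small scales costs little. The tool is the
abundance of rational curves of small area in $M$.

\begin{lemma}\label{lines}
In the situation of Theorem~\ref{distance},
\[
\limsup\,\dist(m,m')^2\le4\sup|\Delta^{-1}(\rho_0-\rho_1)| .
\]
\end{lemma}

\begin{proof}
By~\eqref{cont}, the change of $\nabla u$ in $L^2$ along a path is at most its length.
Since $u$ is bounded in $C^1$, a path of length $o(1)$ changes $u$ by $o(1)$ uniformly.

A unit tangent vector to ${\rm Pic}^d(\Sigma)$, for a fixed flat metric, is represented
by a harmonic $j$ of norm $O(q^{-1})$. By Lemma~\ref{gap} we can solve
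$\db\xi=\sqrt q\,j\phi$ with $\|\xi\|=O(q^{-1/2})$. So a shortest geodesic of
${\rm Pic}^d(\Sigma)$ has horizontal lifts to $M$ of length $O(q^{-1/2})$. We may
therefore assume that $m$ and $m'$ are distinct points given by sections $\phi,\phi'$ of
the same holomorphic bundle $E^{\oplus n}$.

Fix $\ve>\sup|\Delta^{-1}(\rho_0-\rho_1)|$. After multiplying $\phi'$ by a constant, the
Hermitian metrics of the two vortices have ratio $e^{q(u'-u)}$. Hence, for large $q$,
each section has pointwise norm at most $e^{q\ve/2}$ in the metric of the other.
Consider the line $t\mapsto\phi+t\phi'$ in $M$, which has area less than $4\pi/q$.
Integrating in the coordinates $\log|t|$ and $\arg t$ and using the Cauchy--Schwarz
inequality, we find a radial segment from $|t|=e^{-q\ve}$ to $|t|=e^{q\ve}$ whose squared
length is at most $\frac{2q\ve}{2\pi}\cdot\frac{4\pi}{q}=4\ve$.

It remains to see that radial segments in $|t|\le e^{-q\ve}$ have length $o(1)$; the
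other end is symmetric. Let $|\cdot|$ be the metric of $m$. The vortex with parameter $t$
has metric $e^{-w}|\cdot|^2$, where $w-q(u^{(t)}-u)$ is constant and $u^{(t)}$ is the
function $u$ of that vortex. Since $e^{-w}|\phi+t\phi'|^2\le1$ and $\int|\phi+t\phi'|^2$
is bounded away from zero, we have $\max w\ge-C$. As long as $\sup|u^{(t)}-u|\le\ve/4$,
it follows that $e^{-w/2}\le Ce^{q\ve/4}$, and the speed with respect to $|t|$ is at most
\[
2q^{-1/2}\|e^{-w/2}\phi'\|\le Ce^{3q\ve/4}.
\]
The length covered from $t=0$ is then at most $Ce^{-q\ve/4}$, which forces
$\sup|u^{(t)}-u|=o(1)$. By continuity these bounds hold on the whole segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distance}]
Suppose that $\dist(m,m')\to\ell$ along a subsequence; $\ell$ is finite by
Lemma~\ref{lines}. Take minimizing geodesics of constant speed on $[0,1]$, with
velocities $v=(j,\xi)$. For a smooth time-dependent vector field $V$,
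Lemma~\ref{transport}(i) gives
\[
\int_0^1\!\!\int V\cdot j\,dt=\int_0^1\langle\widehat V,v\rangle\,dt
\le\ell\Bigl(\int_0^1\!\!\int\rho|V|^2dt\Bigr)^{1/2}+o(1).
\]
The densities are uniformly Lipschitz in $t$ with values in $H^{-1}$, and $j$ is bounded
in $L^2$. A subsequence therefore converges to a competitor in~\eqref{W} that satisfies
the same inequality without error term. As $V$ is arbitrary,
${\mathsf W}(\rho_0,\rho_1)\le\ell$.

Conversely, take a competitor $(\rho_t,j_t)$. Apply to it the heat semigroups on
functions and on $1$-forms for a short time $\delta$. They commute with the divergence,
and the new field is bounded pointwise by $e^{C\delta}e^{\delta\Delta}|j_t|$~\cite{HSU}.
Then extend the path by constants, mollify it in $t$ and reparametrize. By convexity of
$|j|^2/\rho$, these operations increase the integral in~\eqref{W} by an arbitrarily small
amount. By Lemma~\ref{lines}, moving the endpoints to $e^{\delta\Delta}\rho_0$ and
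$e^{\delta\Delta}\rho_1$ has an arbitrarily small effect on the limiting distance. So we
may assume that the competitor is smooth, with $0<\rho_t<1$.

Put $V_t=j_t/\rho_t$, and let $m(t)$ be the integral curve of $\widehat{V_t}$ starting at
$m$, with density $\rho$. The difference $r=\rho-\rho_t$ satisfies
$\partial_tr=-\dv(rV+j_V-\rho V)$. With $w=\Delta^{-1}r$, we get
\[
\frac12\frac{d}{dt}\|\nabla w\|^2=-\int\nabla w\cdot(rV+j_V-\rho V)
\le C\|\nabla w\|^2+o(1).
\]
Here we used Lemma~\ref{transport}(iii), the relation $r=\Delta w+\nu_q-\nu$, and the
bound $|\int\Delta w\,\nabla w\cdot V|\le C\|\nabla w\|^2$ obtained by integration by
parts. By Gronwall's lemma, the density of $m(t)$ converges to $\rho_t$ uniformly in $t$.
By Lemma~\ref{transport}(i), the squared length of the curve is at most
$\int_0^1\!\int\rho_t|V_t|^2dt+o(1)$. Finally $\dist(m(1),m')\to0$ by Lemma~\ref{lines}.
This proves the first assertion.

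It follows that
$\|\rho_0-\rho_1\|_{-1}^2\le{\mathsf W}(\rho_0,\rho_1)^2
\le4\sup|\Delta^{-1}(\rho_0-\rho_1)|$, so ${\mathsf W}$ is a metric inducing the topology
of $\cK_\nu$. The images of $M$ in $\cK$ converge to $\cK_\nu$ in the Hausdorff sense, by
the remark at the end of Section~\ref{vol}. The first assertion, which applies to all
subsequences, and compactness now give the Gromov--Hausdorff convergence.
\end{proof}

\section{The Laplacian of the moduli space}\label{lap}

\subsection{The heat flow}

In Otto's formalism~\cite{Ot}, the gradient flow of $I$ for the metric ${\mathsf W}$ is
\begin{equation}\label{pde}
\partial_t\rho_t=\Delta\frac{n\rho_t}{1-\rho_t}.
\end{equation}
Its one-dimensional analogue governs Brownian hard rods~\cite{Rs}. If $\rho_0$ is smooth
with values in $(0,1)$, the maximum principle keeps~\eqref{pde} uniformly parabolic, and
there is a smooth solution for all $t\ge0$.

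\begin{theorem}\label{heat}
Let $\rho_0\in\cK_\nu$ be smooth with values in $(0,1)$. Consider probability measures on
$M$ with smooth positive density and with entropy $O(q)$ relative to $\PP$, under which
$\rho\to\rho_0$ in probability; an example is $\PP_f$ with $f=s'(\rho_0)$. Let them evolve
by $\exp(t\Delta_M/q)$. Then, at each time $T>0$, the density $\rho$ converges in
probability to the solution $\rho_T$ of~\eqref{pde}.
\end{theorem}

\begin{proof}
Write the evolved measures as $e^{qL_t}\PP$, with expectations $\EE_t$. The relative
entropy is nonnegative and has derivative $-q\,\EE_t|\grad L_t|^2$. So
Proposition~\ref{eos} applies along any subsequence for which $\QQ$ exists. For
$\Theta_t=\frac12\|\rho-\rho_t\|_{-1}^2$ we have
\[
\grad\Theta_t=-G(\rho-\rho_t),\qquad
\partial_t\Theta_t=\Bigl(\rho-\rho_t,\ \wp(\rho_t)-{\textstyle\int}\wp(\rho_t)\Bigr).
\]
Also
$\frac{d}{dt}\EE_t\Theta_t=\EE_t\partial_t\Theta_t
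-\EE_t\langle\grad L_t,\grad\Theta_t\rangle$, and $\EE_0\Theta_0\to0$. Integrating in $t$
and using~\eqref{eoseq}, we find
\[
\lim\EE_T\Theta_T
=-\int\Bigl(\int(\rho-\rho_t)\bigl(\wp(\rho)-\wp(\rho_t)\bigr)\Bigr)d\QQ\le0,
\]
because $\wp$ is increasing.
\end{proof}

\subsection{Fluctuations and low eigenvalues}

As before, $\lambda_1\le\lambda_2\le\cdots$ are the positive eigenvalues of $-\Delta$ on
$\Sigma$. For a smooth real function $c$ of mean zero, put
\[
X_c:=\sqrt q\,F_c,\qquad\text{and let}\quad
\sigma^2:=\frac{\nu}{\wp'(\nu)}=\frac{\nu(1-\nu)^2}{n}.
\]

\begin{theorem}\label{fluct}
In the limit~\eqref{limit}, the following hold.
\begin{itemize}
\item[(i)] Under $\PP$, $X_c$ converges in law and in all moments to a centered Gaussian
of variance $\sigma^2\int c^2$.
\item[(ii)] If $n=1$, then $q^{-1/2}\sum c(z_i)$ converges in law to the same Gaussian.
\item[(iii)] For each finitely supported sequence $(a_l)$ of nonnegative integers,
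$-\Delta_M/q$ has an eigenvalue converging to
\begin{equation}\label{fock}
\frac{n}{(1-\nu)^2}\sum_la_l\lambda_l .
\end{equation}
This holds with multiplicities: for large $q$, a bounded open interval contains at least
as many eigenvalues as there are sequences with~\eqref{fock} in it.
\end{itemize}
\end{theorem}

To pass from the magnetic field to the zeros, we need to know that $\phi$ is rarely very
small.

\begin{lemma}\label{small}
If $n=1$, then $\EE\,\bigl|\log|\phi(x)|^2\bigr|=O(\log q)$, uniformly in $x\in\Sigma$.
\end{lemma}

\begin{proof}
Put $y=|\phi(x)|^2$ and $b=\sum|\xi_\alpha(x)|^2$. We first show that $b\ge1/C$ whenever
$y\le q^{-3}$.

On the disc of radius $q^{-1/2}$ about $x$ there is a holomorphic section $\psi$ of $E$
with $|\psi(x)|=1$ and $|\psi|\le C$, since the curvature is $O(q)$. Let $\beta$ be a
standard cutoff on this disc, equal to $1$ on the disc of half the radius. Give
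${\mathcal O}(x)$ a metric of uniformly bounded curvature in which the canonical section
$\varsigma$ has norm comparable to the distance from $x$. Let $\cD_2$ be the second
component of~\eqref{D}, twisted by ${\mathcal O}(-x)$. As $n=1$, formula~\eqref{H} gives
$\cD_2\cD_2^*\ge-\Delta+q/3$. Solve
\[
\cD_2\cD_2^*\zeta=\psi\,\db\beta/\varsigma .
\]
The right-hand side has norm $O(\sqrt q)$, so $\|\cD_2^*\zeta\|$, $\|\nabla\zeta\|$ and
$\|\zeta\|_{L^4}$ are bounded. The pair $(j,\xi)=(0,\beta\psi)-\varsigma\,\cD_2^*\zeta$
annihilates the second component of~\eqref{D}, has bounded norm, and satisfies
$|\xi(x)|=1$ and $\|j\|_{L^4}=O(\sqrt q)$. Its projection is
\[
(j',\xi')=\Pi(j,\xi)=(j-\db\chi,\ \xi-\sqrt q\,\chi\phi),
\]
where $\|\chi\|\le C$ by Lemma~\ref{gap}, and $\Delta\chi=\partial j-\sqrt q\,\phi^*\xi'$.
Elliptic estimates give $\sup|\chi|=O(\sqrt q)$, so $|\xi'(x)|\ge1-Cq\sqrt y$. This proves
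the lower bound on $b$.

Now $|\grad y|^2=qyb$, and $\Delta_My=qb-q^2yP(x)$ by Lemma~\ref{laplace}
and~\eqref{P}. Therefore
\[
\Delta_M\log(\ve+y)=\frac{q\ve b}{(\ve+y)^2}-\frac{q^2yP(x)}{\ve+y}.
\]
We integrate this over $M$, using $P\ge0$ and $\EE P(x)=\EE p=O(1)$, which follows from
Lemma~\ref{laplace} and Proposition~\ref{ward}. The result is $\PP(y\le\ve)\le Cq\ve$ for
$0<\ve\le q^{-3}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fluct}]
Write $\cE(U,U')=q^{-1}\EE\langle\grad U,\grad U'\rangle$ for the Dirichlet form of
${\mathcal A}=-\Delta_M/q$. Let $f=\Delta^{-1}c$ and $\delta=\|\nabla u\|$. Since $c$ has
mean zero, the quantities $k$, $\|c(\rho-\nu_q)\|_{-1}$ and $\|\{c,u\}\|_{-1}$ are
$O(\delta)$. Hence
\[
Z_c+Z'_c=(1-\nu_q)\grad F_f+O(\delta+q^{-1}),\qquad
\int(c-k)\rho=\frac{F_c}{1-\nu_q}.
\]
Multiplying~\eqref{wardeq} by a smooth function $U$ and integrating over $M$, we obtain
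\begin{equation}\label{stein}
\bigl|\cE(X_f,U)+\wp'(\nu_q)\,\EE[X_cU]\bigr|
\le\EE\bigl[\ve_q\,(|U|+q^{-1/2}|\grad U|)\bigr],
\end{equation}
where $\ve_q=C(\delta+q^{-1/2}\log q)$. By Theorem~\ref{volume}(i), $\ve_q$ is bounded and
tends to zero in probability. By the same result, Lemma~\ref{transport}(iii)
and~\eqref{grad},
\begin{equation}\label{gamma}
q^{-1}\langle\grad X_{c_1},\grad X_{c_2}\rangle\longrightarrow
\nu\int\nabla c_1\cdot\nabla c_2
\end{equation}
boundedly in probability.

Take $U=X_c^r$ in~\eqref{stein}. For odd $r$ we get
$\EE X_c^{r+1}\le C_r\EE(|X_c|^r+|X_c|^{r-1})$, so all moments are bounded. It then follows
that $\EE X_c\to0$ and
\[
\EE X_c^{r+1}=r\sigma^2\Bigl(\int c^2\Bigr)\EE X_c^{r-1}+o(1),\qquad r\ge1 .
\]
This is the recursion for Gaussian moments, and (i) is proved. Part (ii) follows from (i),
formula~\eqref{lelong} and Lemma~\ref{small}.

For (iii), let $f_l$ be orthonormal real eigenfunctions for the $\lambda_l$, and
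$x_l=X_{f_l}/\sigma$. By (i) and linearity in $c$, the $x_l$ converge with all joint
moments to independent standard Gaussians. Let $R$ be a polynomial in finitely many $x_l$,
with partial derivatives $R_l$, $R_{lm}$. By the chain rule, \eqref{stein}
and~\eqref{gamma},
\begin{align*}
\cE(R,U)&=\sum_l\cE(x_l,UR_l)
-q^{-1}\sum_{l,m}\EE\bigl[UR_{lm}\langle\grad x_l,\grad x_m\rangle\bigr]\\
&=\wp'(\nu)\sum_l\lambda_l\,\EE\bigl[U(x_lR_l-R_{ll})\bigr]
+o(1)\bigl(\EE U^2+\cE(U,U)\bigr)^{1/2},
\end{align*}
uniformly in $U$. Take for $R$ the product of the normalized Hermite polynomials of degrees
$a_l$ in $x_l$, and let $\lambda$ be the number~\eqref{fock}. The last formula says that
$(1+{\mathcal A})^{-1/2}({\mathcal A}-\lambda)R\to0$ in $L^2(\PP)$. By the spectral theorem,
the component of $R$ with spectrum outside any fixed neighborhood of $\lambda$ tends to
zero. These products are asymptotically orthonormal, and (iii) follows.
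\end{proof}

Note that the variance per vortex, $(1-\nu)^2$ for $n=1$, takes the value for independent
points as $\nu\to0$ and vanishes as $\nu\to1$. This is consistent with the dissolving
limit on the sphere, where the vortices are the much more rigid zeros of a random
polynomial. We have not shown that~\eqref{fock} exhausts the low spectrum. It also remains
open whether the Grassmannian metrics of~\cite{BR} have the same thermodynamic limit as the
$L^2$ metric, and what replaces~\eqref{sp} for nonabelian vortices.

\end{document}
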